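# Elimination of substitution for general dependent type theories in one induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauer, Haselwarter and Lumsdaine proved that the substitution and equality-substitution rules can be eliminated from every substitutive and congruous raw type theory. Their proof uses four successive inductions on derivations. We prove the same theorem by one induction, with no preliminary renaming, weakening or substitution lemma for derivations. The induction applies a connected graph of substitutions to a judgement, and assumes only that the graph turns the variable rule into an admissible rule. The two substitution rules then become a single case, handled by taking a product of graphs.

## 1. Introduction

Bauer, Haselwarter and Lumsdaine [1] define a general class of dependent type theories and develop its metatheory. Their central metatheorem is the following. It has the longest proof in [1], and uniqueness of typing and the inversion principle are deduced from it.

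**Theorem** (Elimination of substitution, [1, Theorem 5.22]). *Let $T$ be a substitutive and congruous raw type theory. Every judgement derivable in $T$ has a substitution-free derivation.*

All terms are defined below. Contexts need not be ordered or well formed. Rules need not be well typed in any sense. Scopes, arities and families of premises may be infinite.

### Previous proofs

The proof in [1, §5.4] consists of four inductions on derivations:

1. Renaming is admissible (Lemma 5.18).
2. Substitution is admissible (Lemma 5.20).
3. Substitution of equal terms is admissible (Lemma 5.21).
4. The substitution rules are removed one at a time (Theorem 5.22).

Each of the first three has its own hypothesis on substitutions, and shows that this hypothesis survives passage under a binder. The second and third hypotheses track a set of variables exempt from type checking. The third also records, for each exempt variable, which of two substitutions determines its type.

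I know of no shorter proof in this generality. Haselwarter and Bauer [2, §3] follow the same staged plan for finitary type theories. Recent work on particular theories, such as [3], also proves weakening before substitution. Goguen and McKinna [4] give a uniform treatment of thinning and substitution, and [5, 6, 7] give ways to share the work between renaming and substitution. These methods address the duplication between steps 1 and 2, whereas the longest step in [1] is step 3.

### What is new

We prove the theorem at full strength by one structural induction on the given derivation, with four cases and one short lemma about binders. Two devices make this possible.

* **A conditional hypothesis.** We never require a substitution to be well typed. We require only that, if it makes the premise of a variable rule derivable, then it makes the conclusion derivable. This replaces all three hypotheses above.
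* **Graphs of substitutions.** Ordinary substitution is the action of a vertex, and equality substitution is the action of an edge. Graphs compose, so the induction passes through both substitution rules and needs no admissibility lemmas to remove them.

Other ingredients are borrowed. Quantifying over all further renamings comes from Kripke term models (see [4]). The induction has the shape of the fundamental lemma of a logical relation (see, for example, [8]). From [1] we take two ideas: postponing the check of a bound variable's type until the variable is used, and carrying both sides of an equation along with the equation.

No lemma of [1] is assumed. The identities of untyped syntax that both proofs need are proved in the appendix. The other results of [1] are not reproved here.

## 2. The calculus

This section recalls the definitions of [1].

### Syntax

A *scope* $\gamma$ has a set of positions, written $i\in\gamma$. There is an empty scope $0$. There are sums $\gamma\oplus\psi$, whose positions form a disjoint union with injections $\mathrm{inl}$ and $\mathrm{inr}$.

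A signature assigns to each symbol a class (type or term) and a family of arguments. Each argument $a$ has a class and a scope $\beta_a$ of bound variables. The *expressions* in scope $\gamma$ are generated by the term variables $x_i$ for $i\in\gamma$, and the applications $S(e_a)_a$, where $e_a$ has the prescribed class and scope $\gamma\oplus\beta_a$.

A *substitution* $f:\theta\to\gamma$ assigns to each $i\in\gamma$ a term $f(i)$ in scope $\theta$. The projection $p:\gamma\oplus\psi\to\gamma$ is $p(i)=x_{\mathrm{inl}\,i}$. The action $e[f]$ and the lift $f^+:\theta\oplus\psi\to\gamma\oplus\psi$ are given by
$$x_i[f]=f(i),\qquad S(e_a)_a[f]=S(e_a[f^+])_a,$$
$$f^+(\mathrm{inl}\,i)=f(i)[p],\qquad f^+(\mathrm{inr}\,k)=x_{\mathrm{inr}\,k}.$$
As usual, these clauses are read first for variable-valued substitutions, such as $p$, and then in general. Composition is $(fg)(i)=f(i)[g]$. We have
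$$e[\mathrm{id}]=e,\qquad e[f][g]=e[fg],\qquad pf^+=fp. \tag{1}$$

### Contexts and judgements

A *context* $\Gamma$ is a scope $\gamma$ together with a type expression $\Gamma_i$ in scope $\gamma$ for each position $i$. Given types $\Psi=(\Psi_k)_{k\in\psi}$ in scope $\gamma\oplus\psi$, the extension $\Gamma.\Psi$ has type $\Gamma_i[p]$ at $\mathrm{inl}\,i$ and type $\Psi_k$ at $\mathrm{inr}\,k$.

We write $f:\Theta\to\Gamma$ for any substitution between the underlying scopes. No typing is implied. We say that $f$ is *trivial at $i$, with image $j$*, if
$$f(i)=x_j\quad\text{and}\quad\Gamma_i[f]=\Theta_j.$$
A *renaming* is a substitution that is trivial at every position. Identities, projections $p:\Gamma.\Psi\to\Gamma$, and composites of renamings are renamings.

A *thesis* is either an *object thesis*, $A\ \mathsf{type}$ or $t:A$, or an *equation*, $A\equiv B$ or $s\equiv t:A$. Substitutions act on theses componentwise. A *judgement* $\Gamma\vdash J$ is a context together with a thesis in its scope. Two object theses of the same form determine an equation $J\approx J'$:
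$$(A\ \mathsf{type})\approx(A'\ \mathsf{type})\ \text{ is }\ A\equiv A',\qquad (t:A)\approx(t':A')\ \text{ is }\ t\equiv t':A.$$

### Raw type theories

A *raw rule* has a family of metavariables $M$, each with a class and a scope $\beta_M$. It has a family of premises and a conclusion. These are judgements in which $M$ may occur as a symbol taking one term argument for each position of $\beta_M$.

An *instantiation* $I$ in scope $\gamma$ gives for each $M$ an expression $I_M$ of the same class in scope $\gamma\oplus\beta_M$. Replacing each $M$ by $I_M$ turns an expression $e$ in scope $\psi$ into an expression $Ie$ in scope $\gamma\oplus\psi$. The recursion is written out in the appendix. For $f:\theta\to\gamma$, define $I[f]$ by $I[f]_M=I_M[f^+]$. Then
$$I[f]\,e=(Ie)[f^+]. \tag{2}$$

A *raw type theory* $T$ is a family of raw rules. It is *substitutive* if the conclusion of every rule has empty context. The *instance* of such a rule at $(\Gamma,I)$ has a premise $\Gamma.I\Phi\vdash IQ$ for each premise $\Phi\vdash Q$ of the rule. If the rule concludes $\vdash D$, the instance concludes $\Gamma\vdash ID$. Here we identify $\gamma\oplus0$ with $\gamma$ along $p$, so that (1) and (2) give $I[f]\,D=(ID)[f]$. Section 4 accounts for this identification.

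A rule whose conclusion is an object thesis has an associated *congruence rule*. This has two copies of each metavariable, so its instantiations are pairs $(I,I')$. Its instance at $(\Gamma,I,I')$ concludes $\Gamma\vdash ID\approx I'D$ from

* the premises of the original rule at $(\Gamma,I)$,
* the premises of the original rule at $(\Gamma,I')$, and
* $\Gamma.I\Phi\vdash IQ\approx I'Q$ for each object premise $\Phi\vdash Q$.

The theory is *congruous* if it contains the congruence rule of each such rule. From now on $T$ is substitutive and congruous.

### Derivations

Derivations are well-founded trees built from four groups of rules.

**(V) Variables.** From $\Gamma\vdash\Gamma_i\ \mathsf{type}$ infer $\Gamma\vdash x_i:\Gamma_i$.

**(E) Equality and conversion.** In any one context:

| Rule | Premises | Conclusion |
|---|---|---|
| Refl | $A\ \mathsf{type}$ | $A\equiv A$ |
| Refl | $A\ \mathsf{type}$; $s:A$ | $s\equiv s:A$ |
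| Sym | $A,B\ \mathsf{type}$; $A\equiv B$ | $B\equiv A$ |
| Sym | $A\ \mathsf{type}$; $s,t:A$; $s\equiv t:A$ | $t\equiv s:A$ |
| Trans | $A,B,C\ \mathsf{type}$; $A\equiv B$; $B\equiv C$ | $A\equiv C$ |
| Trans | $A\ \mathsf{type}$; $s,t,u:A$; $s\equiv t:A$; $t\equiv u:A$ | $s\equiv u:A$ |
| Conv | $A,B\ \mathsf{type}$; $s:A$; $A\equiv B$ | $s:B$ |
| ConvEq | $A,B\ \mathsf{type}$; $s,t:A$; $s\equiv t:A$; $A\equiv B$ | $s\equiv t:B$ |

**(R) Specific rules.** All instances of rules of $T$.

**(S) Substitution.** Let $\sigma,\tau:\Delta\to\Gamma$, and let $K$ be a complemented set of positions of $\Gamma$.

* *Sub.* Suppose $\sigma$ is trivial at each $i\in K$. The premises are $\Gamma\vdash J$ and, for each $i\notin K$, the judgement $\Delta\vdash\sigma(i):\Gamma_i[\sigma]$. The conclusion is $\Delta\vdash J[\sigma]$.
* *EqSub.* Suppose $\sigma$ and $\tau$ are trivial at each $i\in K$, with the same image, and $J$ is an object thesis. The premises are $\Gamma\vdash J$ and, for each $i\notin K$,
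$$\Delta\vdash\sigma(i):\Gamma_i[\sigma],\qquad \Delta\vdash\tau(i):\Gamma_i[\tau],\qquad \Delta\vdash\sigma(i)\equiv\tau(i):\Gamma_i[\sigma].$$
The conclusion is $\Delta\vdash J[\sigma]\approx J[\tau]$.

Write $\Gamma\vdash_0J$ if there is a derivation using only (V), (E) and (R). For a set $X$ of theses, $\Gamma\vdash_0X$ means that $\Gamma\vdash_0J$ for all $J\in X$. By Sym and Conv,
$$\text{if }\ \Gamma\vdash_0\{A\ \mathsf{type},\ B\ \mathsf{type},\ A\equiv B\},\ \text{ then }\ \Gamma\vdash_0s:A\iff\Gamma\vdash_0s:B. \tag{3}$$

## 3. The proof

### Graphs of substitutions

A *graph* $F:\Theta\to\Gamma$ is a finite, nonempty directed graph that is connected when directions are ignored, and whose vertices are labelled by substitutions $\Theta\to\Gamma$. We refer to vertices by their labels, which may repeat. A single substitution is a graph with one vertex and no edges.

A graph acts on a thesis $J$ to give the set
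$$J[F]=\{J[f]: f\text{ a vertex}\}\ \cup\ \{J[f]\approx J[g]: f\to g\text{ an edge}\},$$
where the second part is omitted if $J$ is an equation. It acts on a set of theses by taking the union.

For $G:\Delta\to\Gamma$ and $F:\Theta\to\Delta$, let $GF:\Theta\to\Gamma$ be the Cartesian product of the two graphs. It has

* a vertex $\sigma f$ for each vertex $\sigma$ of $G$ and vertex $f$ of $F$;
* an edge $\sigma f\to\sigma g$ for each vertex $\sigma$ of $G$ and edge $f\to g$ of $F$;
* an edge $\sigma f\to\tau f$ for each edge $\sigma\to\tau$ of $G$ and vertex $f$ of $F$.

The product is connected, and
$$J[GF]=J[G][F]. \tag{4}$$
Indeed, by (1), the three items contribute $J[\sigma][f]$, $J[\sigma][f]\approx J[\sigma][g]$ and $(J[\sigma]\approx J[\tau])[f]$, respectively. If $J$ is an equation, only the first occurs on either side.

**Definition.** A graph $F:\Theta\to\Gamma$ is *good* if, for every renaming $w:\Theta'\to\Theta$ and every position $i$ of $\Gamma$,
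$$\Theta'\vdash_0(\Gamma_i\ \mathsf{type})[Fw]\quad\Longrightarrow\quad\Theta'\vdash_0(x_i:\Gamma_i)[Fw]. \tag{$*$}$$

The identity is good, because in that case $(*)$ is an instance of (V). If $F$ is good and $w$ is a renaming, then $Fw$ is good, because renamings compose.

Let $F^+$ be $F$ with each label $f$ replaced by $f^+$.

**Lemma.** *Let $F:\Theta\to\Gamma$ be good, let $h$ be any vertex of $F$, and let $\Gamma.\Psi$ be any extension of $\Gamma$. Then $F^+:\Theta.\Psi[h^+]\to\Gamma.\Psi$ is good.*

*Proof.* Let $w:\Theta'\to\Theta.\Psi[h^+]$ be a renaming.

By (1), $pF^+w=Fpw$. So condition $(*)$ for $F^+$ and $w$ at an old position $\mathrm{inl}\,i$ is exactly condition $(*)$ for $F$ and the renaming $pw$ at $i$.

At a new position $\mathrm{inr}\,k$, put $A_f=\Psi_k[f^+w]$. Every $f^+w$ sends this position to the same variable $y=w(\mathrm{inr}\,k)$, whose declared type in $\Theta'$ is $A_h$. The hypothesis of $(*)$ gives $A_f\ \mathsf{type}$ for every vertex $f$, and $A_f\equiv A_g$ for every edge $f\to g$. Rule (V) gives $y:A_h$. By (3) and connectedness, $y:A_f$ for every $f$. Refl then gives $y\equiv y:A_f$. This covers all the required theses. ∎

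### The induction

**Proposition.** *If $\Gamma\vdash J$ is derivable, then $\Theta\vdash_0J[F]$ for every context $\Theta$ and every good graph $F:\Theta\to\Gamma$.*

*Proof.* By induction on the derivation.

**Case (V).** The induction hypothesis gives $\Theta\vdash_0(\Gamma_i\ \mathsf{type})[F]$. Apply $(*)$ with $w=\mathrm{id}$.

**Case (E).** The induction hypothesis gives $\Theta\vdash_0P[F]$ for each premise $P$. For each vertex $f$, the same rule therefore yields $J[f]$.

Edges matter only for Conv, the one rule in this group with an object conclusion. For an edge $f\to g$ we need $s[f]\equiv s[g]:B[f]$. This follows by ConvEq from
$$A[f],B[f]\ \mathsf{type},\quad s[f]:A[f],\quad s[g]:A[f],\quad s[f]\equiv s[g]:A[f],\quad A[f]\equiv B[f].$$
The induction hypothesis supplies all of these except $s[g]:A[f]$. That follows by (3) from $s[g]:A[g]$ and $(A\ \mathsf{type})[F]$.

**Case (R).** Let the last step be the instance at $(\Gamma,I)$ of a rule $R$ of $T$, and write its instantiated premises as $\Gamma.\Psi^a\vdash P^a$. By the Lemma and the induction hypothesis,
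$$\Theta.\Psi^a[h^+]\vdash_0P^a[F^+]\qquad\text{for every premise }a\text{ and every vertex }h. \tag{5}$$

Let $f$ be a vertex. By (2), the instance of $R$ at $(\Theta,I[f])$ has premises $\Theta.\Psi^a[f^+]\vdash P^a[f^+]$ and conclusion $\Theta\vdash J[f]$. Its premises are given by (5) with $h=f$.

Let $f\to g$ be an edge, and suppose $J$ is an object thesis. By (2), the congruence rule of $R$ at $(\Theta,I[f],I[g])$ concludes $\Theta\vdash J[f]\approx J[g]$. Its premises are those just obtained for $f$ and for $g$, together with
$$\Theta.\Psi^a[f^+]\vdash P^a[f^+]\approx P^a[g^+]$$
for each object premise. These too are given by (5) with $h=f$.

**Case (S).** Let $G:\Delta\to\Gamma$ be the single vertex $\sigma$ for Sub, and the single edge $\sigma\to\tau$ for EqSub. In both rules:

* the main premise is $\Gamma\vdash J$;
* the side premises are the members of $(x_i:\Gamma_i)[G]$, in context $\Delta$, for $i\notin K$;
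* the conclusion is a member of $J[G]$, in context $\Delta$.

Let $F:\Theta\to\Delta$ be good. It suffices to show that $GF$ is good. The induction hypothesis for the main premise then gives $\Theta\vdash_0J[GF]$, and $J[GF]=J[G][F]$ contains all the required theses.

So let $w:\Theta'\to\Theta$ be a renaming, and put $F'=Fw$, which is good. By (4), we must show for each $i$ that
$$\Theta'\vdash_0(\Gamma_i\ \mathsf{type})[G][F']\quad\Longrightarrow\quad\Theta'\vdash_0(x_i:\Gamma_i)[G][F'].$$

If $i\notin K$, the right side is the induction hypothesis for the side premises at $i$, applied to $F'$.

If $i\in K$, with image $j$, then
$$(\Delta_j\ \mathsf{type})\in(\Gamma_i\ \mathsf{type})[G],\qquad (x_i:\Gamma_i)[G]\subseteq\{\,x_j:\Delta_j,\ \ x_j\equiv x_j:\Delta_j\,\}.$$
The left side therefore includes $(\Delta_j\ \mathsf{type})[F']$. Goodness of $F$ gives $(x_j:\Delta_j)[F']$, and Refl at each vertex gives $(x_j\equiv x_j:\Delta_j)[F']$. ∎

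**Proof of the Theorem.** Take $F=\mathrm{id}$ in the Proposition. ∎

## 4. Non-strict scope systems

Section 2 identified $\gamma\oplus0$ with $\gamma$. For strict scope systems, such as de Bruijn indices or levels, the two coincide, and our calculus is literally that of [1]. The general case needs only a relabelling of derivations.

Let $\Gamma.[\,]$ be the extension of $\Gamma$ by the empty family. The projection $p:\Gamma.[\,]\to\Gamma$ is an invertible renaming. Call $\Gamma.[\,]\vdash J[p]$ the *padding* of $\Gamma\vdash J$. The calculus of [1] differs from ours in two respects: the conclusion of each (R) step is padded, and all judgements of each (E) step are padded.

Padding and unpadding are instances of Sub, along $p$ and $p^{-1}$, with no side premises. Unpadding is what [1] calls a *trivial renaming*. By definition [1, Definition 5.17], a derivation is *substitution-free* if its only (S) steps are trivial renamings.

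Take a derivation in the calculus of [1]. Inserting paddings and unpaddings around its (E) and (R) steps makes it a derivation in ours. Section 3 gives a derivation of the same judgement using only (V), (E) and (R). Now pad every judgement in that derivation:

* each (V) step remains a (V) step;
* each (E) step becomes a step of [1];
* each (R) step becomes a step of [1], once trivial renamings are inserted to unpad its premises.

Finally, unpad the root. The result is substitution-free in the sense of [1]. This proves the Theorem for every scope system. ∎

## 5. Remarks

**Why graphs are used.** Under a binder, the new variable is declared at the type given by one vertex. It acquires the types given by the other vertices through conversions along edges. So when the induction reaches EqSub, it keeps the edges it already has and adds a new direction. Starting from the identity, the graphs that occur are cubes.

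**Use of congruence.** Congruence rules are used only for edges in case (R), and there they need only be admissible for $\vdash_0$. If the given derivation contains no EqSub, no edge ever arises. The same induction therefore proves admissibility of renaming and substitution for every substitutive theory, congruous or not. This recovers Lemmas 5.18 and 5.20 of [1].

**Constructivity.** Like the original, the proof is constructive. Read $\vdash_0$ as the type of derivations and $(*)$ as a function on derivations. The Proposition is then a structural recursion, and uses no choice even for infinitary rules. The distinction between $i\in K$ and $i\notin K$ is available because $K$ is complemented.

## Appendix. The identities of untyped syntax

These facts are standard and do not involve derivations.

**Proof of (1).** The equation $pf^+=fp$ is part of the definition of $f^+$. Since $\mathrm{id}^+=\mathrm{id}$, induction on $e$ gives $e[\mathrm{id}]=e$.

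By induction on $e$, the law $e[f][g]=e[fg]$ holds for any class of pairs $(f,g)$ that is closed under lifting and satisfies $f^+g^+=(fg)^+$. This last equation is clear at new positions. At $\mathrm{inl}\,i$ it reads
$$f(i)[p][g^+]=f(i)[g][p].$$
If $f$ is variable-valued, this is the definition of $g^+$. So the law holds whenever $f$ is variable-valued.

In particular, the left side always equals $f(i)[pg^+]=f(i)[gp]$. The displayed equation therefore follows from the law for the pair $(g,p)$. We already have that law when $g$ is variable-valued, so the law holds for all $(f,g)$ with $g$ variable-valued. This includes every pair $(g,p)$, so the law holds in general. ∎

**Instantiation.** For $I$ in scope $\gamma$ and $e$ in scope $\psi$, the expression $Ie$ is defined by
$$Ix_k=x_{\mathrm{inr}\,k},\qquad I\big(S(e_a)_a\big)=S\big((Ie_a)[\alpha]\big)_a,\qquad I\big(M(t_k)_k\big)=I_M[\langle It_k\rangle_k].$$
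Here $\alpha:(\gamma\oplus\psi)\oplus\beta_a\to\gamma\oplus(\psi\oplus\beta_a)$ is the canonical bijection of variables. The substitution $\langle u_k\rangle_k:\gamma\oplus\psi\to\gamma\oplus\beta_M$ sends $\mathrm{inl}\,i$ to $x_{\mathrm{inl}\,i}$ and $\mathrm{inr}\,k$ to $u_k$.

**Proof of (2).** We use induction on $e$, together with (1).

For a variable $x_k$, both sides are $x_{\mathrm{inr}\,k}$.

For a symbol, the claim reduces to $f^+\alpha=\alpha f^{++}$. Both substitutions send a position $i$ from $\gamma$ to $f(i)[p][p]$. Both send a position from $\psi$ or $\beta_a$ to the corresponding variable.

For a metavariable, put $u_k=It_k$. The claim reduces to
$$f^+\,\langle u_k[f^+]\rangle_k=\langle u_k\rangle_k\,f^+.$$
Both sides send $\mathrm{inl}\,i$ to $f(i)[p]$ and $\mathrm{inr}\,k$ to $u_k[f^+]$. ∎

## References

1. A. Bauer, P. G. Haselwarter and P. LeFanu Lumsdaine. *A general definition of dependent type theories.* arXiv:2009.05539, 2020.
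2. P. G. Haselwarter and A. Bauer. *Finitary type theories with and without contexts.* arXiv:2112.00539, 2021.
3. A. M. Pitts. *Setoids in intensional type theory.* arXiv:2607.23671, 2026.
4. H. Goguen and J. McKinna. *Candidates for substitution.* Report ECS-LFCS-97-358, University of Edinburgh, 1997.
5. C. McBride. *Type-preserving renaming and substitution.* Unpublished manuscript.
6. G. Allais, R. Atkey, J. Chapman, C. McBride and J. McKinna. *A type and scope safe universe of syntaxes with binding: their semantics and proofs.* arXiv:2001.11001, 2020.
7. T. Altenkirch, N. Burke and P. Wadler. *Substitution without copy and paste.* LFMTP 2025; arXiv:2510.12304.
8. A. Abel, J. Öhman and A. Vezzosi. *Decidability of conversion for type theory in type theory.* Proc. ACM Program. Lang. 2 (POPL), 2018.
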